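\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\can}{{}^{\omega}2}
\newcommand{\rest}{{\restriction}}
\newcommand{\conc}{{}^\frown\!}
\newcommand{\vtl}{\vartriangleleft}
\newcommand{\zero}{{\mathbf 0}}
\newcommand{\con}{{\mathfrak c}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Overlapping translations without forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short ZFC construction of a $\Sigma^0_2$ subset of the Cantor space
which has uncountably many translations meeting pairwise in at least four
points, but no perfect set of such translations.
\end{abstract}

\maketitle

\section{Introduction}
Shelah \cite{Sh} showed that a $\Sigma^0_2$ subset of the plane may include an
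uncountable square without including a perfect one. Ros{\l}anowski and Rykov
\cite{RR} studied the same phenomenon for the relation ``the translations $x+B$
and $y+B$ have at least four common points''. Their main result,
\cite[Theorem 3.1]{RR}, says that some ccc forcing notion adds a $\Sigma^0_2$
set $B\subseteq\can$ such that
\begin{itemize}
\item uncountably many translations of $B$ meet pairwise in at least $4$
  points, while
\item every perfect set contains points $f,g$ with $|(f+B)\cap(g+B)|\leq 2$.
\end{itemize}
Ros{\l}anowski and Shelah extended this to larger families of translations
\cite{RS1}, to other Abelian Polish groups \cite{RS3}, and to infinite
intersections \cite{RS4}. In \cite{RS2} they proved that a set with the two
properties above exists in ZFC. That result is a corollary of an analysis of
two ordinal ranks and of forcing notions which add the translations.

Here we write down such a set directly. The proof needs no forcing, ranks,
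absoluteness or Ramsey-type arguments, and the only theorem it quotes is the
Baire category theorem. It rests on one notion. Call a set {\em thin\/} if it
is a countable union of compact linearly independent sets. A thin set cannot
contain all sums of two distinct points of a perfect set, but it can do so for
an uncountable set. Given a thin set $A$, we let $B$ consist of one
parallelogram with side $a$ for each $a\in A$, placed so that $B$ includes no
other parallelograms. The non-zero vectors $d$ with $|B\cap(B+d)|>2$ then form
a thin set including a copy of $A$, and the theorem follows.

Several ingredients are borrowed. The recursion in Lemma \ref{uncountable} is
that of Kubi\'s and Vejnar \cite[Theorem 2.1]{KV}, a continuous version of a
classical argument of Sierpi\'nski. It also appears in the introduction of
\cite{RS2}, where it is pointed out that the resulting relation is not of the
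form required for translations. Splitting a set of sums into countably many
independent sets is in the spirit of Erd\H{o}s and Kakutani \cite{EK}. The idea
of giving each pair of translations its own parallelogram, controlled by linear
independence, comes from the forcing conditions of \cite{RR}. What we add is to
make these parallelograms continuous functions of their sides, and to use
thinness to exclude perfect sets. We do not treat families of more than
$\aleph_1$ translations.
\bigskip

\noindent {\bf Notation and Terminology}\qquad We view $\can$, with the product
topology and coordinatewise addition modulo $2$, as a vector space over the
two-element field. Thus a set is {\em independent\/} if none of its non-empty
finite subsets has sum $\zero$. Perfect sets are non-empty. By compactness, the
$\Sigma^0_2$ subsets of $\can$ are exactly the $\sigma$--compact ones.

The set of finite binary sequences is ${}^{\omega>}2$, and $\sigma\vtl x$ means
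that $\sigma$ is an initial segment of $x$. For $x,y\in\can$ let
$x\oplus y=\langle x(0),y(0),x(1),y(1),\ldots\rangle$. The map
$(x,y)\mapsto x\oplus y$ is an isomorphism of topological groups, so we may
work in $\can\times\can$ in place of $\can$ whenever convenient.

\section{A Few Technicalities}

\begin{definition}
A subset of $\can$ is {\em thin\/} if it is the union of countably many compact
independent sets.
\end{definition}

Note that a thin set is $\sigma$--compact and does not contain $\zero$.

\begin{lemma}
\label{noperfect}
If $S\subseteq\can$ is thin and $P\subseteq\can$ is perfect, then $f+g\notin S$
for some distinct $f,g\in P$.
\end{lemma}

\begin{proof}
Suppose not, and write $S=\bigcup_{n<\omega}K_n$ with each $K_n$ compact and
independent. Then $P\times P$ is covered by its diagonal, which is nowhere
dense, and the closed sets $\{(f,g):f+g\in K_n\}$. By the Baire category
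theorem there are $n$ and non-empty relatively open, hence infinite, sets
$U,V\subseteq P$ such that $U+V\subseteq K_n$. Pick distinct $u,u'\in U$, then
$v\in V$ and $v'\in V\setminus\{v,\,v+u+u'\}$. Now
\[u+v,\qquad u'+v,\qquad u+v',\qquad u'+v'\]
are four distinct elements of $K_n$ with sum $\zero$, a contradiction.
\end{proof}

The next fact is well known; see \cite{My} for a general theorem of this kind.

\begin{lemma}
\label{cantor}
There is a continuous one-to-one map $c:\can\longrightarrow\can$ whose range is
independent.
\end{lemma}

\begin{proof}
Let $\langle\sigma_n:n<\omega\rangle$ list ${}^{\omega>}2$, and put $c(x)(n)=1$
if and only if $\sigma_n\vtl x$. This map is continuous. Given distinct
$x_0,\ldots,x_k\in\can$, choose $n$ such that $\sigma_n$ is an initial segment
of $x_0$ but of no other $x_i$. Then $c(x_0)+\ldots+c(x_k)$ has value $1$ at
$n$, so it is not $\zero$. This gives both injectivity and independence.
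\end{proof}

From now on we fix such a map $c$, and we let $C$ be its range.

\begin{lemma}
\label{uncountable}
There are a thin set $A\subseteq\can$ and distinct points $x_\alpha\in\can$
(for $\alpha<\omega_1$) such that $x_\alpha+x_\beta\in A$ whenever
$\alpha<\beta<\omega_1$.
\end{lemma}

\begin{proof}
Since $C$ is homeomorphic to $\can$, there is a homeomorphism
$x\mapsto\langle \pi_n(x):n<\omega\rangle$ from $C$ onto ${}^\omega C$. Let
\[A=\{x+\pi_n(x):x\in C,\ n<\omega,\ \pi_n(x)\neq x\}.\]
Then $A$ is the union of the countably many compact sets
\[K_{n,W}=\{x+\pi_n(x):x\in C\cap W,\ \pi_n(x)\notin W\},\]
where $n<\omega$ and $W\subseteq\can$ is clopen. A sum of $k\geq 1$ distinct
elements of $K_{n,W}$ is a sum of $k$ distinct elements of $C\cap W$ and some
elements of $C\setminus W$, so it is not $\zero$. Hence each $K_{n,W}$ is
independent and $A$ is thin.

We choose $x_\beta\in C$ by recursion on $\beta<\omega_1$. At stage $\beta$ the
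set $X_\beta=\{x_\alpha:\alpha<\beta\}$ is countable, so uncountably many
sequences in ${}^\omega C$ have range including $X_\beta$ (the first term may be
arbitrary). Thus we may pick $x_\beta\in C\setminus X_\beta$ with
$X_\beta\subseteq\{\pi_n(x_\beta):n<\omega\}$. Then $x_\alpha+x_\beta\in A$ for
all $\alpha<\beta$.
\end{proof}

\section{The main result}
The following theorem is proved in ZFC. It therefore holds in every forcing
extension, and any ccc forcing notion, even the trivial one, witnesses
\cite[Theorem 3.1]{RR}.

\begin{theorem}
\label{main}
There is a $\Sigma^0_2$ set $B\subseteq\can$ such that
\begin{enumerate}
\item[(a)] there are distinct $h_\alpha\in\can$ (for $\alpha<\omega_1$) with
  $|(h_\alpha+B)\cap(h_\beta+B)|\geq 4$ for all $\alpha<\beta<\omega_1$, and
\item[(b)] every perfect set $P\subseteq\can$ contains distinct points $f,g$
  with \[|(f+B)\cap(g+B)|\leq 2.\]
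\end{enumerate}
\end{theorem}

\begin{proof}
We work in $\can\times\can$. Let $A$ and $\langle x_\alpha:\alpha<\omega_1
\rangle$ be given by Lemma \ref{uncountable}. For $a\in A$ and $i<2$ put
$c_i(a)=c(\langle i\rangle\conc a)$, so that $(i,a)\mapsto c_i(a)$ is a
continuous one-to-one map into $C$. Define
\[Q_a=\{\zero,a\}\times\{c_0(a),c_1(a)\}\qquad\mbox{ and }\qquad
B=\bigcup_{a\in A}Q_a.\]
The set $B$ is the union of four continuous images of $A$, so it is
$\sigma$--compact.

Each $Q_a$ has four elements and satisfies $(a,\zero)+Q_a=Q_a$. Let
$h_\alpha=(x_\alpha,\zero)$. If $\alpha<\beta$, then $a=x_\alpha+x_\beta\in A$
and
\[h_\alpha+Q_a=h_\beta+Q_a\subseteq(h_\alpha+B)\cap(h_\beta+B).\]
This proves (a). For (b) we need two claims.

\begin{claim}
\label{four}
If four distinct points of $B$ have sum zero, then they form one of the sets
$Q_a$.
\end{claim}

\begin{proof}[Proof of the Claim]
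Call the second coordinate of a point of $B$ its {\em label}. The label
$c_i(a)$ is carried by exactly two points of $B$, namely $(\zero,c_i(a))$ and
$(a,c_i(a))$. As $C$ is independent, every label occurs an even number of times
among our four points. So these points are
\[(\zero,c_i(a)),\quad (a,c_i(a)),\quad (\zero,c_j(a')),\quad (a',c_j(a'))\]
for some $(i,a)\neq(j,a')$. Adding the first coordinates we get $a=a'$, and
then $i\neq j$.
\end{proof}

\begin{claim}
\label{thin}
There is a thin set $S$ containing every non-zero $d$ with $|B\cap(B+d)|>2$.
\end{claim}

\begin{proof}[Proof of the Claim]
For $a\in A$ let $t(a)=c_0(a)+c_1(a)$. The map $t$ is continuous. Since the
points $c_i(a)$ are distinct elements of $C$, it is also one-to-one with
independent range. So if $K\subseteq A$ is compact and independent, then so are
the three sets
\[\{(a,\zero):a\in K\},\qquad\{(\zero,t(a)):a\in K\},\qquad
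\{(a,t(a)):a\in K\}.\]
As $A$ is thin, it follows that
$S=\bigcup_{a\in A}\{(a,\zero),(\zero,t(a)),(a,t(a))\}$ is thin.

Suppose $d$ is non-zero and $|B\cap(B+d)|>2$. The set $B\cap(B+d)$ is closed
under adding $d$, so it contains four distinct points $b,\,b+d,\,b',\,b'+d$.
Their sum is zero, so by Claim \ref{four} they form some $Q_a$. Thus $d$ is a
sum of two distinct points of $Q_a$, and hence $d\in S$.
\end{proof}

Now let $P$ be perfect. By Lemma \ref{noperfect} there are distinct $f,g\in P$
with $f+g\notin S$. By Claim \ref{thin},
\[|(f+B)\cap(g+B)|=|B\cap(B+f+g)|\leq 2.\qedhere\]
\end{proof}

We close by noting that more labels give larger intersections. For $\kappa$
finite the next theorem is the ZFC result of \cite{RS2}, with the size of the
intersections made exact. For $\kappa=\con$ it yields in ZFC the case of
$\aleph_1$ translations of the consistency result of \cite{RS4}.

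\begin{theorem}
Suppose $2\leq\kappa\leq\aleph_0$ or $\kappa=\con$. There are a $\Sigma^0_2$
set $B\subseteq\can$ and distinct $h_\alpha\in\can$ (for $\alpha<\omega_1$)
such that
\begin{enumerate}
\item[(a)] $|(h_\alpha+B)\cap(h_\beta+B)|=2\kappa$ for all
  $\alpha<\beta<\omega_1$, and
\item[(b)] every perfect set contains distinct points $f,g$ for which
  $|(f+B)\cap(g+B)|$ is at most $2$ if $\kappa\leq\aleph_0$, and at most $4$ if
  $\kappa=\con$.
\end{enumerate}
\end{theorem}

\begin{proof}
Keep $A$ and $h_\alpha$ as above. Fix a $\sigma$--compact set $Z\subseteq\can$
of size $\kappa$, put $c_z(a)=c(z\oplus a)$, and consider the $\sigma$--compact
set
\[B=\bigcup_{a\in A}\big(\{\zero,a\}\times\{c_z(a):z\in Z\}\big).\]
Again each label is carried by exactly two points of $B$. Let $d=(d_0,d_1)$ be
non-zero, and suppose that $b,b+d\in B$. If $d_1=\zero$, then $b$ and $b+d$ have
the same label. So in this case $B\cap(B+d)$ equals
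$\{\zero,d_0\}\times\{c_z(d_0):z\in Z\}$ when $d_0\in A$, and it is empty
otherwise. This gives (a). If $d_1\neq\zero$, then the labels of $b$ and $b+d$
form the unique pair of elements of $C$ with sum $d_1$, so
$|B\cap(B+d)|\leq 4$. Applying Lemma \ref{noperfect} to the thin set
$A\times\{\zero\}$ we get (b) for $\kappa=\con$.

Finally, let $Z$ be countable. The proof of Claim \ref{four} shows that four
distinct points of $B$ with sum zero form a set
$\{\zero,a\}\times\{c_z(a),c_{z'}(a)\}$ with $a\in A$ and $z\neq z'$. For each
of the countably many pairs $z\neq z'$, the proof of Claim \ref{thin} with
$t=c_z+c_{z'}$ gives a thin set. The union of these sets is thin and contains
every non-zero $d$ with $|B\cap(B+d)|>2$, so Lemma \ref{noperfect} gives (b).
\end{proof}

\begin{thebibliography}{9}

\bibitem{EK} P. Erd\H{o}s and S. Kakutani, {\em On non-denumerable graphs},
Bull. Amer. Math. Soc. {\bf 49} (1943), 457--461.

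\bibitem{KV} W. Kubi\'s and B. Vejnar, {\em Covering an uncountable square by
countably many continuous functions}, Proc. Amer. Math. Soc. {\bf 140} (2012),
4359--4368; arXiv:0710.1402.

\bibitem{My} J. Mycielski, {\em Independent sets in topological algebras},
Fund. Math. {\bf 55} (1964), 139--147.

\bibitem{RR} A. Ros{\l}anowski and V. V. Rykov, {\em Not so many non-disjoint
translations}, Proc. Amer. Math. Soc. Ser. B {\bf 5} (2018), 73--84;
arXiv:1711.04058.

\bibitem{RS1} A. Ros{\l}anowski and S. Shelah, {\em Borel sets without
perfectly many overlapping translations}, Rep. Math. Logic {\bf 54} (2019),
3--43; arXiv:1806.06283.

\bibitem{RS2} A. Ros{\l}anowski and S. Shelah, {\em Borel sets without
perfectly many overlapping translations, II}, arXiv:1909.00937.

\bibitem{RS3} A. Ros{\l}anowski and S. Shelah, {\em Borel sets without
perfectly many overlapping translations, III}, arXiv:2009.03471.

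\bibitem{RS4} A. Ros{\l}anowski and S. Shelah, {\em Borel sets without
perfectly many overlapping translations IV}, arXiv:2302.12964.

\bibitem{Sh} S. Shelah, {\em Borel sets with large squares}, Fund. Math.
{\bf 159} (1999), 1--50.

\end{thebibliography}

\end{document}
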